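\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Equality cases for the $L_p$-Rogers--Shephard inequality]{A short proof of the equality cases for the $L_p$-Rogers--Shephard inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fradelizi, Manui, Meyer and Ndiaye showed that, for $p>1$, simplices with a vertex at the origin are the only extremizers of the $L_p$-Rogers--Shephard inequality among planar bodies and among locally anti-blocking bodies. Kotrbat\'y and Mouamine then extended this to all convex bodies by way of Godbersen's inequality. We give a shorter proof, valid in every dimension. The deficit in the inequality is a difference of two mixed volumes in $\R^{2n}$, and an $L_p$-sum is a Minkowski average of convex hulls. Consequently, equality for one value of $p$ forces equality in the classical case $p=\infty$.
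\end{abstract}

\maketitle

\section{Introduction}

By a \textit{convex body} we mean a compact convex set $K\subset\R^n$ with interior points, and we write $|K|$ for its volume. Rogers and Shephard \cite{RS57} proved that the Minkowski sum $K+(-K)$ has volume at most $\binom{2n}{n}|K|$, a value reached only by simplices. A year later they showed \cite{RS58} that if $0\in K$, then
\begin{equation}\label{eq:hull}
|\conv(K\cup(-K))|\le 2^n|K|,
\end{equation}
with equality exactly for the simplices that have the origin as a vertex.

The two operations are the endpoints of a family introduced by Firey \cite{F62}. Let $h_A(u):=\max_{x\in A}\langle x,u\rangle$ denote the support function. The \textit{$L_p$-sum} of compact convex sets $A,B$ containing the origin is defined by
\[
h_{A\oplus_pB}=(h_A^p+h_B^p)^{1/p}\quad(1\le p<\infty),\qquad h_{A\oplus_\infty B}=\max\{h_A,h_B\}.
\]
Thus $A\oplus_1B=A+B$ and $A\oplus_\infty B=\conv(A\cup B)$. From now on $p\in(1,\infty]$, and $q\in[1,\infty)$ is the conjugate exponent. The \textit{$L_p$-Rogers--Shephard inequality} states that every convex body $K\subset\R^n$ with $0\in K$ satisfies
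\begin{equation}\label{eq:main}
|K\oplus_p(-K)|\le\kappa_{n,p}|K|,\qquad\text{where}\qquad\kappa_{n,p}:=\sum_{i=0}^n\binom ni^2\binom{n/q}{i/q}^{-1}.
\end{equation}
Here $\binom xy:=\frac{\Gamma(x+1)}{\Gamma(y+1)\Gamma(x-y+1)}$. Since $\kappa_{n,\infty}=2^n$, the case $p=\infty$ is \eqref{eq:hull}.

Inequality \eqref{eq:main} was first obtained in the plane, by Bianchini and Colesanti \cite{BC08}. Manui, Ndiaye and Zvavitch \cite{MNZ} proved it for \textit{locally anti-blocking} bodies, that is, for bodies whose orthogonal projection onto each coordinate subspace $E$ equals $K\cap E$. Fradelizi, Manui, Meyer and Ndiaye \cite{FMMN} determined the extremizers in both settings, using shaking symmetrization for the first theorem below and parallel chord movements for the second.

\begin{theorem}[\cite{FMMN}]\label{thm:lab}
Let $p\in(1,\infty]$. A locally anti-blocking convex body $K\subset\R^n$ gives equality in \eqref{eq:main} if and only if $K=\conv(0,\alpha_1e_1,\dots,\alpha_ne_n)$ for some $\alpha_1,\dots,\alpha_n\in\R\setminus\{0\}$.
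\end{theorem}

\begin{theorem}[\cite{FMMN}]\label{thm:plane}
Let $p\in(1,\infty]$. A convex body $K\subset\R^2$ containing the origin gives equality in \eqref{eq:main} if and only if it is a triangle having the origin as a vertex.
\end{theorem}

Shortly afterwards, Kotrbat\'y and Mouamine settled the general case.

\begin{theorem}[{\cite[Theorem 1.2]{KM}}]\label{thm:general}
Let $p\in(1,\infty]$. Every convex body $K\subset\R^n$ containing the origin satisfies \eqref{eq:main}. Equality holds if and only if $K$ is a simplex having the origin as a vertex.
\end{theorem}

The aim of this note is a simpler proof of these three theorems. The argument in \cite{KM} has two stages. The first proves Godbersen's inequality $V(K[i],-K[n-i])\le\binom ni|K|$ from the monotonicity of mixed volumes in $\R^{2n}$, applied to the inclusion of the diagonal copy of $K$ in $K\times K$. The second studies the set of $t\in[0,1]$ for which a given point lies in $(1-t)^{1/q}K-t^{1/q}K$, and leads to
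\begin{equation}\label{eq:KM}
|K\oplus_p(-K)|\le\Big(1+\frac nq\Big)\int_0^1\big|(1-t)^{1/q}K-t^{1/q}K\big|\,dt.
\end{equation}
The equality case must then be traced through both estimates.

We keep the diagonal inclusion, which is the idea of Kotrbat\'y and Mouamine, but we test it against the $L_p$-sum of $K\times\{0\}$ and $\{0\}\times K$. This yields \eqref{eq:main} in one step, with neither Godbersen's inequality nor \eqref{eq:KM}. It also exhibits the deficit as the diagonal value of a nonnegative Minkowski multilinear form. A one-variable integral identity then shows that if the deficit vanishes for some $p$, it vanishes for $p=\infty$. So the shape of $K$ and the position of the origin both come from the 1958 equality case of \eqref{eq:hull}, with no further geometric analysis.

Section \ref{sec:prelim} lists the standard facts that we need. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and Theorems \ref{thm:lab} and \ref{thm:plane} are read off from it in Section \ref{sec:special}. For readers who prefer not to quote \cite{RS58}, the appendix contains a proof of the equality case of \eqref{eq:hull}.

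\subsection{Related literature}

Gardner \cite{G} extended Theorem \ref{thm:general} to $M$-addition. His proof also passes through Godbersen's inequality: it identifies $K$ as a simplex by the equality case in \cite{RS57} and then locates the origin. Stability versions of \eqref{eq:main} appear in \cite{BGG}, and the extremizers of Godbersen's inequality are determined in \cite{FPS,FKMW}. Artstein-Avidan, Chor and Ostrover \cite{ACO} apply the diagonal inclusion to other mixed volume inequalities.

The scalar identity behind Lemma \ref{lem:average} is familiar in extreme value theory. In geometric terms, it says that the positive part of an $\ell_q$-ball is a max-zonoid; see Molchanov \cite{M08}.

\section{Preliminaries}\label{sec:prelim}

Put $\beta(a):=(1-a^q)^{1/q}$ for $a\in[0,1]$. For compact convex sets $A,B$ containing the origin,
\begin{equation}\label{eq:union}
A\oplus_pB=\bigcup_{a\in[0,1]}\big(aA+\beta(a)B\big);
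\end{equation}
see \cite[Lemma 2]{LYZ}. Indeed, the right-hand side is also the union of the sets $aA+bB$ over the convex set $\{a,b\ge0:a^q+b^q\le1\}$. Hence it is compact and convex, and H\"older's inequality gives its support function. In particular, $L_p$-addition commutes with linear maps.

The substitution $s=a^q$ and Euler's beta integral give
\begin{equation}\label{eq:beta}
\int_0^1ia^{i-1}\beta(a)^{n-i}\,da=\binom{n/q}{i/q}^{-1},\qquad1\le i\le n.
\end{equation}
The \textit{gauge} of a convex body $A\ni0$ is $\|x\|_A:=\inf\{r\ge0:x\in rA\}\in[0,\infty]$. It satisfies $\{x:\|x\|_A\le r\}=rA$ for $r\ge0$.

We use the following properties of the mixed volume $V(A_1,\dots,A_d)$ of nonempty compact convex sets in $\R^d$; see \cite[Section 5.1]{S14}. As usual, $A[k]$ stands for $k$ copies of $A$.
\begin{itemize}
\item[(V1)] $V$ is symmetric, continuous in the Hausdorff metric, and nondecreasing in each argument with respect to inclusion.
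\item[(V2)] For $t\ge0$, $|A+tB|=\sum_{k=0}^d\binom dkV(A[d-k],B[k])\,t^k$.
\item[(V3)] Given $A_2,\dots,A_d$, there is a finite nonnegative measure $\mu$ on $\mathbb S^{d-1}$ such that $V(A,A_2,\dots,A_d)=\int h_A\,d\mu$ for all $A$.
\end{itemize}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We start with a volume formula, which will be used twice.

\begin{lemma}\label{lem:fubini}
Let $A\subset\R^i$ and $B\subset\R^j$ be convex bodies containing the origin, where $i,j\ge1$. For $t\ge0$, the set $\bigcup_{a\in[0,1]}(t+a)A\times(t+\beta(a))B$ has volume
\[
|A||B|\Big(t^i(t+1)^j+\int_0^1i(t+a)^{i-1}(t+\beta(a))^j\,da\Big).
\]
\end{lemma}

\begin{proof}
Since $\beta$ is decreasing, the section over $x\in\R^i$ is $(t+1)B$ if $\|x\|_A\le t$, is $(t+\beta(a))B$ if $\|x\|_A=t+a$ with $0<a\le1$, and is empty otherwise. Integrate over $x$, using $|\{x:\|x\|_A\le r\}|=r^i|A|$.
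\end{proof}

Fix a convex body $K\subset\R^n$ with $0\in K$, and consider the following subsets of $\R^n\times\R^n$:
\[
K_1:=K\times\{0\},\qquad K_2:=\{0\}\times K,\qquad C_p:=K_1\oplus_pK_2,\qquad\Delta:=\{(x,x):x\in K\}.
\]
For nonempty compact convex sets $A_1,\dots,A_n\subset\R^{2n}$, define
\[
\delta(A_1,\dots,A_n):=\binom{2n}{n}\Big(V\big(A_1,\dots,A_n,(K\times K)[n]\big)-V\big(A_1,\dots,A_n,\Delta[n]\big)\Big).
\]
By (V1), $\delta$ is symmetric and continuous. Since $\Delta\subset K\times K$, it is also \emph{nonnegative}.

\begin{lemma}\label{lem:deficit}
For every $p\in(1,\infty]$,
\[
\delta(C_p,\dots,C_p)=|K|\big(\kappa_{n,p}|K|-|K\oplus_p(-K)|\big).
\]
\end{lemma}

\begin{proof}
By (V2), the left-hand side is the coefficient of $t^n$ in the polynomial
\[
|C_p+t(K\times K)|-|C_p+t\Delta|.
\]

By \eqref{eq:union}, we have $C_p+t(K\times K)=\bigcup_{a}(t+a)K\times(t+\beta(a))K$. Apply Lemma \ref{lem:fubini} with $A=B=K$ and expand by the binomial theorem. In view of \eqref{eq:beta}, the coefficient of $t^n$ in the volume of this set is
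\[
|K|^2\Big(1+\sum_{i=1}^n\binom ni^2\int_0^1ia^{i-1}\beta(a)^{n-i}\,da\Big)=\kappa_{n,p}|K|^2.
\]

The second volume is handled as in \cite{KM} and \cite[Lemma 2.1]{ACO}. The shear $(x,y)\mapsto(x-y,y)$ preserves volume and sends $\Delta$ to $\{0\}\times K$. It sends $C_p$ to a compact convex set whose projection onto the first factor is $D:=K\oplus_p(-K)$. If $F_z$ is the section of this set over $z\in D$, then
\[
t^{-n}|C_p+t\Delta|=\int_D|t^{-1}F_z+K|\,dz\longrightarrow|D||K|\qquad(t\to\infty),
\]
by bounded convergence. So the coefficient of $t^n$ in $|C_p+t\Delta|$ is $|D||K|$.
\end{proof}

The next lemma expresses an $L_p$-sum as a Minkowski average of convex hulls.

\begin{lemma}\label{lem:average}
Let $1<p<\infty$. There is a positive continuous function $\varphi$ on $(0,\infty)$ such that, for all compact convex sets $A,B$ containing the origin,
\[
h_{A\oplus_pB}=\int_0^\infty h_{A\oplus_\infty\lambda B}\,\varphi(\lambda)\,d\lambda.
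\]
\end{lemma}

\begin{proof}
Let $f(\lambda):=(1+\lambda^p)^{1/p}$ and
\[
\varphi(\lambda):=f''(\lambda)=(p-1)\lambda^{p-2}(1+\lambda^p)^{\frac1p-2}>0.
\]
We have $f'(0)=0$, and $\lambda f'(\lambda)-f(\lambda)=-(1+\lambda^p)^{\frac1p-1}$ tends to $0$ as $\lambda\to\infty$. Hence, for $s\ge0$,
\[
\int_0^\infty\max\{s,\lambda\}\,\varphi(\lambda)\,d\lambda=sf'(s)+\big[\lambda f'(\lambda)-f(\lambda)\big]_s^\infty=f(s).
\]
By homogeneity, $(s^p+t^p)^{1/p}=\int_0^\infty\max\{s,\lambda t\}\,\varphi(\lambda)\,d\lambda$ for $s\ge0$ and $t>0$. This also holds for $t=0$, because $\int_0^\infty\varphi=1$. Take $s=h_A(u)$ and $t=h_B(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Inequality \eqref{eq:main} follows from Lemma \ref{lem:deficit}, since $\delta\ge0$.

Suppose that equality holds, so that $\delta(C_p,\dots,C_p)=0$. We claim that $\delta(C_\infty,\dots,C_\infty)=0$, and for this we may assume $p<\infty$. By Lemma \ref{lem:average}, (V3) and Fubini's theorem, for any $A_2,\dots,A_n$,
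\[
\delta(C_p,A_2,\dots,A_n)=\int_0^\infty\delta(K_1\oplus_\infty\lambda K_2,A_2,\dots,A_n)\,\varphi(\lambda)\,d\lambda.
\]
The integrand is continuous and nonnegative. If the integral is zero, the integrand therefore vanishes at $\lambda=1$; that is,
\[
\delta(C_p,A_2,\dots,A_n)=0\quad\Longrightarrow\quad\delta(C_\infty,A_2,\dots,A_n)=0.
\]
As $\delta$ is symmetric, we can replace the $n$ copies of $C_p$ by $C_\infty$ one at a time, which proves the claim. Lemma \ref{lem:deficit} with $p=\infty$ now gives $|\conv(K\cup(-K))|=2^n|K|$. By the equality case of \eqref{eq:hull}, $K$ is a simplex having the origin as a vertex.

Conversely, every such simplex is a linear image of $S_n:=\conv(0,e_1,\dots,e_n)$, so it suffices to treat $K=S_n$. For $a,b\ge0$, a point lies in $aS_n-bS_n$ exactly when its positive coordinates sum to at most $a$ and its negative coordinates sum to at least $-b$. By \eqref{eq:union}, the part of $S_n\oplus_p(-S_n)$ in an orthant with $i$ positive signs, $0<i<n$, is thus congruent to $\bigcup_aaS_i\times\beta(a)S_{n-i}$. By Lemma \ref{lem:fubini} with $t=0$ and \eqref{eq:beta}, its volume is
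\[
\frac1{i!\,(n-i)!}\binom{n/q}{i/q}^{-1}=\binom ni\binom{n/q}{i/q}^{-1}|S_n|.
\]
The formula also holds for $i\in\{0,n\}$, where the part is $-S_n$ or $S_n$. There are $\binom ni$ orthants with $i$ positive signs, so the total volume is $\kappa_{n,p}|S_n|$.
\end{proof}

\section{Proofs of Theorems \ref{thm:lab} and \ref{thm:plane}}\label{sec:special}

\begin{proof}[Proof of Theorem \ref{thm:lab}]
A locally anti-blocking body contains the origin. By Theorem \ref{thm:general}, we only have to check that a locally anti-blocking simplex $K$ with a vertex at the origin has the stated form. The projection of $K$ onto $\R e_i$ is a nondegenerate segment and equals $K\cap\R e_i$. Since $0$ is a vertex, this segment is $[0,\alpha_ie_i]$ for some $\alpha_i\ne0$. Hence the cone generated by $K$ is the orthant generated by $\alpha_1e_1,\dots,\alpha_ne_n$. The edges of $K$ at the origin lie on the extreme rays of this cone, so they are the segments $[0,\alpha_ie_i]$.
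\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Take $n=2$ in Theorem \ref{thm:general}.
\end{proof}

\section*{Appendix}

We reprove the one result on extremizers that was quoted above. Nothing here is new. The convolution argument is that of Rogers and Shephard, in the exponential form used by Colesanti \cite{C06}, and the last step is the standard proof of Yudin's theorem on finite-dimensional lattice cones.

\begin{theorem}[\cite{RS58}]
Let $K\subset\R^n$ be a convex body with $0\in K$ and $|\conv(K\cup(-K))|=2^n|K|$. Then $K$ is a simplex having the origin as a vertex.
\end{theorem}

\begin{proof}
Let $D:=\conv(K\cup(-K))$ and $g:=\|\cdot\|_K$. The function $g$ is sublinear and lower semicontinuous, it is finite exactly on the cone $\Lambda$ generated by $K$, and $\int e^{-g}=n!|K|$. By \eqref{eq:union}, each $z\in\R^n$ can be written as $z=x-y$ with $g(x)+g(y)=\|z\|_D$. For all $w\in\R^n$,
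\begin{equation}\label{eq:sub}
g(x+w)+g(y+w)\le g(x)+g(y)+2g(w),
\end{equation}
and therefore
\[
\int_{\R^n}e^{-g(z+w)-g(w)}\,dw\ge2^{-n}n!|K|\,e^{-\|z\|_D}.
\]
Both sides are continuous in $z$, the left one being a convolution of two $L^2$ functions. Their integrals are $(n!|K|)^2$ and $2^{-n}(n!)^2|K||D|$, which agree by hypothesis. So the two sides coincide for every $z$, and \eqref{eq:sub} is an equality for almost every $w$. It is then an equality for every $w$, because both of its sides are lower semicontinuous convex functions of $w$ whose domains have interior points.

For $z\in\Lambda$, the choice $w=-y$ gives $g(z)=g(x)+g(y)+2g(-y)\ge g(z)+g(y)$. Hence $y=0$, and \eqref{eq:sub} becomes $g(z+w)=g(z)+g(w)$. Thus $g$ agrees on $\Lambda$ with a linear functional $\ell$, and $K=\conv(\{0\}\cup B)$ with $B:=K\cap\{\ell=1\}$. It remains to show that the extreme points of $B$ are linearly independent.

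Write $u\preceq v$ if $v-u\in\Lambda$. The two sides of \eqref{eq:sub} are finite for the same $w$, which says that $x$ is the least upper bound of $0$ and $z$. So $\sup(0,z)$ exists for every $z$. If $u$ is a positive multiple of an extreme point of $B$, then $0\preceq u'\preceq u$ forces $u'$ to be a multiple of $u$. Suppose that such a $u$ satisfies $u\preceq v+v'$ with $v,v'\in\Lambda$, and put $u':=\sup(0,u-v)$. Then
\[
0\preceq u'\preceq u,\qquad u'\preceq v',\qquad u-u'\preceq v,
\]
so $v$ or $v'$ dominates a positive multiple of $u$.

Since $\ell=1$ on $B$, a nontrivial linear relation among distinct extreme points of $B$ can be written as $\sum_i\lambda_iu_i=\sum_j\mu_jv_j$, with positive coefficients and both sums nonempty. Then $\lambda_1u_1\preceq\sum_j\mu_jv_j$. By the previous paragraph and induction, some $v_j$ dominates a positive multiple of $u_1$. As $v_j$ is extreme, $v_j=u_1$, a contradiction.
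\end{proof}

\begin{thebibliography}{99}

\bibitem{ACO} S.~Artstein-Avidan, A.~Chor, and Y.~Ostrover, \emph{New Godbersen-type inequalities and their relatives}, arXiv:2612.40030.

\bibitem{BC08} C.~Bianchini and A.~Colesanti, \emph{A sharp Rogers and Shephard inequality for the $p$-difference body of planar convex bodies}, Proc. Amer. Math. Soc., 136 (2008), pp.~2575--2582.

\bibitem{BGG} R.~Brandenberg, B.~Gonz\'alez Merino, and F.~Grundbacher, \emph{Tight stability estimates near the simplex and applications for the Banach--Mazur distance and Rogers--Shephard-type inequalities}, arXiv:2607.27041.

\bibitem{C06} A.~Colesanti, \emph{Functional inequalities related to the Rogers--Shephard inequality}, Mathematika, 53 (2006), pp.~81--101.

\bibitem{F62} W.~J. Firey, \emph{$p$-means of convex bodies}, Math. Scand., 10 (1962), pp.~17--24.

\bibitem{FMMN} M.~Fradelizi, A.~Manui, M.~Meyer, and C.~S. Ndiaye, \emph{Equality cases for the $L_p$-Rogers--Shephard inequality in the plane and for locally anti-blocking bodies in $\R^n$}, arXiv:2606.07887.

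\bibitem{FPS} O.~Friedland, E.~Putterman, and M.~Szusterman, \emph{The equality case in Godbersen's inequality and its generalizations}, arXiv:2610.04527.

\bibitem{FKMW} F.~Fry\v{s}, J.~Kotrbat\'y, M.~A. Mouamine, and S.~Wang, \emph{Higher-order Godbersen inequality and a characterization of simplices via the face lattice}, arXiv:2610.06806.

\bibitem{G} R.~J. Gardner, \emph{Shadow systems and $L^p$-centroid bodies}, arXiv:2612.18950.

\bibitem{KM} J.~Kotrbat\'y and M.~A. Mouamine, \emph{Godbersen's conjecture and the $L_p$-Rogers--Shephard inequality}, arXiv:2607.20387.

\bibitem{LYZ} E.~Lutwak, D.~Yang, and G.~Zhang, \emph{The Brunn--Minkowski--Firey inequality for nonconvex sets}, Adv. in Appl. Math., 48 (2012), pp.~407--413.

\bibitem{MNZ} A.~Manui, C.~S. Ndiaye, and A.~Zvavitch, \emph{On the volume of sums of anti-blocking bodies}, arXiv:2409.14214.

\bibitem{M08} I.~Molchanov, \emph{Convex geometry of max-stable distributions}, Extremes, 11 (2008), pp.~235--259.

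\bibitem{RS57} C.~A. Rogers and G.~C. Shephard, \emph{The difference body of a convex body}, Arch. Math., 8 (1957), pp.~220--233.

\bibitem{RS58} C.~A. Rogers and G.~C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc., 33 (1958), pp.~270--281.

\bibitem{S14} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd expanded ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
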